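# A sharp Lipschitz bound for barycentric extensions of rational maps, and a short proof of Luo's tree limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that the barycentric extension of a rational map of degree $d$ is $Cd$-Lipschitz, with $C\approx12.3$, and conjectured that $C=1$ works. He went on to prove that a degenerating sequence of such maps converges to a degree $d$ branched covering of an $\mathbb R$-tree. We give short, elementary proofs of both theorems. The first follows from one integral inequality, which gives the conjectured constant. The second follows from a formula for Busemann functions.

## 1. Introduction

Let $\mathbb H^3$ be the unit ball of $\mathbb R^3$ with its hyperbolic metric, centre $o$, and boundary $S^2=\hat{\mathbb C}$. Let $dA$ be spherical area, and put
$$p(x,\zeta)=\frac{1-|x|^2}{|\zeta-x|^2}.$$
The *barycentric extension* $\mathcal Ef:\mathbb H^3\to\mathbb H^3$ of a nonconstant rational map $f:S^2\to S^2$ sends $x$ to the unique solution $y$ of
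$$\int_{S^2}\Big[p(y,f(\zeta))\,(f(\zeta)-y)-y\Big]\,p(x,\zeta)^2\,dA(\zeta)=0. \tag{1}$$
It is smooth, and it is *natural*: $\mathcal E(M_1\circ f\circ M_2)=M_1\circ\mathcal Ef\circ M_2$ for Möbius maps $M_1,M_2$. These facts are part of the construction of Douady and Earle [DE, §11].

We prove the two principal results of [L1], Theorems 1.1 and 1.2, the first in sharp form.

**Theorem A.** *If $f$ is a rational map of degree $d\ge1$, then in the hyperbolic metric*
$$\|D\mathcal Ef(x)\|\le d\qquad\text{for all }x\in\mathbb H^3.$$
*Equality holds at some point if and only if $f=M_1\circ z^d\circ M_2$ for Möbius maps $M_1,M_2$.*

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Given $r_n\to\infty$, the *asymptotic cone* $T$ consists of the sequences $(x_n)$ in $\mathbb H^3$ with $\operatorname{dist}(o,x_n)=O(r_n)$. Its metric is $|xy|=\lim_\omega\operatorname{dist}(x_n,y_n)/r_n$, and sequences at distance zero are identified. It is an $\mathbb R$-tree [R], with base point $x^0=[o]$.

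Following [L1, Definition 7.1], a continuous map $F:T\to T$ is a *branched covering of degree $d$* if there is a finite subtree $S$ (the convex hull of finitely many points and ends) such that:

- **(i)** $S$ and $F(S)$ are nowhere dense.
- **(ii)** Every point outside $F(S)$ has exactly $d$ preimages.
- **(iii)** $F$ is a local isometric homeomorphism outside $S$.
- **(iv)** Let $x\in S$, let $U$ be a sufficiently small (open, connected) neighbourhood of $F(x)$, and let $V$ be the component of $F^{-1}(U)$ containing $x$. Then $F:V\setminus F^{-1}(F(V\cap S))\to U\setminus F(V\cap S)$ is a covering, isometric on each component.

**Theorem B (Luo).** *Let $d\ge2$, and let $f_n$ leave every compact subset of the space $\operatorname{Rat}_d$ of rational maps of degree $d$. Put $r_n=r(f_n)$, where*
$$r(f)=\max\{\operatorname{dist}(o,x):\mathcal Ef(x)=o\}.$$
*Then $r_n\to\infty$, and $F[x_n]=[\mathcal Ef_n(x_n)]$ defines a branched covering $F:T\to T$ of degree $d$.*

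### Previous results

Pankka and Souto [PS, Proposition 2.1] obtained by compactness a Lipschitz bound with unspecified dependence on $d$. The best bound I know of is Luo's, $\frac{27}{2\log3}\,d$. He estimates the two factors in the implicit derivative of (1) separately. This uses extremal distance, its duality with separating multicurves, its behaviour under branched coverings, and the spherical isoperimetric inequality.

Luo's proof of Theorem B uses the theory of holes of degenerate rational maps, Carathéodory convergence of annuli, and approximation of large annuli by round ones [L1, §§5, 6, 8]. In [L2] he identifies $F$ with a map on a Berkovich space. Favre and Gong [FG] construct a non-Archimedean limit directly, at a scale defined by the resultant. Their comparison of that scale with Luo's [FG, §6] quotes his count of preimages.

### What is new

The constant $1$ in Theorem A settles the conjecture stated after Theorem 1.1 of [L1]. To my knowledge this bound and its equality case are new. The whole proof is in §2. It estimates the *ratio* of the two terms in the linearization of (1), using only Stokes' theorem, the coarea formula, and the Wirtinger and Cauchy–Schwarz inequalities.

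For Theorem B, the proof is new. Lemma 2 expresses $\mathcal Ef$, up to bounded error, through the preimages and critical points of $f$. This becomes an exact identity on $T$, and the covering properties follow by comparing slopes.

Neither proof uses extremal length, moduli of annuli, Berkovich spaces, or any result of [L1]. Borrowed ideas are credited where they occur.

## 2. Proof of Theorem A

Write $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ for a point of $S^2$, and $\|Df\|$ for the norm of the derivative of $f$ in the spherical metric.

**Lemma 1.** *Let $u$ be the third coordinate of a rational map $f:S^2\to S^2$ of degree $d\geq 1$. Then*
$$2\int_{S^2}u\,\zeta_3\,dA\le d\int_{S^2}(1-u^2)\,dA.$$

*Proof.* For all but finitely many $t\in(-1,1)$, the region $\Omega_t=\{u>t\}$ is bounded by a finite union $\gamma_t$ of smooth closed curves. Let $\ell(t)$ be their total length.

Parametrize a component of length $\ell$ by $[0,2\pi]$ at constant speed, and let $m$ be the mean of $\zeta_1$ on it. Wirtinger's inequality $\int(\zeta_1-m)^2\le\int\dot\zeta_1^2$ gives
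$$2\oint\zeta_1\,d\zeta_2=2\int_0^{2\pi}(\zeta_1-m)\dot\zeta_2\le\int_0^{2\pi}(\dot\zeta_1^2+\dot\zeta_2^2)\le\frac{\ell^2}{2\pi}.$$
On the sphere, $\zeta_3\,dA=d\zeta_1\wedge d\zeta_2$. Summing over components and applying Stokes' theorem, we get
$$2\int_{\Omega_t}\zeta_3\,dA\le\frac{\ell(t)^2}{2\pi}. \tag{2}$$

The map $f$ wraps $\gamma_t$ exactly $d$ times around a circle of length $2\pi\sqrt{1-t^2}$. Since $f$ is conformal, $|\nabla u|=\sqrt{1-t^2}\,\|Df\|$ on $\gamma_t$. Hence $\int_{\gamma_t}|\nabla u|\,ds=2\pi d\,(1-t^2)$, and Cauchy–Schwarz gives
$$\frac{\ell(t)^2}{2\pi}\le d\,(1-t^2)\int_{\gamma_t}\frac{ds}{|\nabla u|}. \tag{3}$$

Now integrate over $t\in(-1,1)$. The left side of (2) gives $2\int(u+1)\zeta_3\,dA=2\int u\zeta_3\,dA$. By the coarea formula, the right side of (3) gives $d\int(1-u^2)\,dA$. ∎

The proof of (2) is Hurwitz's argument [H], and (3) is the classical level-curve form of the length–area method.

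**Proof of Theorem A.** Take a unit tangent vector at a point $x$. By naturality, we may assume that $x=\mathcal Ef(x)=o$, that the vector points along $e_3=(0,0,1)$, and that $D\mathcal Ef(o)e_3=\lambda e_3$ with $\lambda\ge0$. We must show that $\lambda\le d$.

Since $p(x,\zeta)=1+2\langle x,\zeta\rangle+O(|x|^2)$, the part of the integrand in (1) that is linear in $(x,y)$ is
$$2\langle y,f\rangle f-2y+4\langle x,\zeta\rangle f.$$
Its integral must vanish for $(x,y)=(e_3,\lambda e_3)$. The third coordinate of this equation reads
$$\lambda\int_{S^2}(1-u^2)\,dA=2\int_{S^2}u\,\zeta_3\,dA.$$
Lemma 1 gives $\lambda\le d$, which proves the bound.

If $\lambda=d$, then (2) is an equality for almost every $t$. For such $t$, the set $\gamma_t$ is connected, $\zeta_3$ is constant on it, and $\int_{\Omega_t}\zeta_3\,dA>0$. So $\Omega_t$ is a cap centred at the north pole. Letting $t\to\pm1$ shows that $f^{-1}(\infty)=\{\infty\}$ and $f^{-1}(0)=\{0\}$. Thus $f(z)=az^d$.

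Conversely, the extension of $z^d$ fixes $o$ by symmetry. By naturality under dilations, it stretches the geodesic from $0$ to $\infty$ by the factor $d$. ∎

## 3. Two estimates

Let $\beta_z(x)=-\log p(x,z)$ be the Busemann function of $z\in S^2$. Preimages and critical points of rational maps are always counted with multiplicity.

**Lemma 2.** *For $f\in\operatorname{Rat}_d$ and $w\in S^2$, the function*
$$x\longmapsto\beta_w(\mathcal Ef(x))-\sum_{f(z)=w}\beta_z(x)+\frac12\sum_{c\ \mathrm{critical}}\beta_c(x) \tag{4}$$
*has oscillation on $\mathbb H^3$ bounded in terms of $d$ alone.*

*Proof.* Möbius changes of coordinates alter Busemann functions only by additive constants. So we may work in the upper half-space $\mathbb C\times(0,\infty)$, with $o=(0,1)$ and $w=\infty$, and assume that $\infty$ is neither a pole nor a critical point of $f$. Let $h(x)$ be the height of $x$. Up to constants, $\beta_\infty=-\log h$ and $\beta_z(x)=\log(|x-z|^2/h(x))$ for $z\in\mathbb C$.

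Write $f=P/Q$ in lowest terms. The roots of $Q$ are the $d$ poles, and the roots of $W=P'Q-PQ'$ are the $2d-2$ critical points. For a polynomial $R=a\prod(z-z_i)$, put $|R|_x=|a|\prod|x-z_i|$. Up to an additive constant, (4) is the logarithm of
$$\Lambda=\frac{h(x)}{h(\mathcal Ef(x))}\cdot\frac{|W|_x}{|Q|_x^2}.$$
We show that $\Lambda\asymp1$, with constants depending only on $d$.

The quantity $\Lambda$ is unchanged by affine changes of coordinate in the source and in the target, and by scaling $(P,Q)$. So assume that $x=\mathcal Ef(x)=o$ and $\|P\|+\|Q\|=1$, where $\|\cdot\|$ is a fixed norm on polynomials of degree at most $2d$. Then (1) says that $\int f\,dA=0$ in $\mathbb R^3$.

For nonzero $R$ of degree at most $2d$, the polynomial $R/|R|_o$ is a product of $2d$ factors $az+b$ with $|a|^2+|b|^2=1$. These products form a compact set not containing $0$. Hence $|R|_o\asymp\|R\|$, and $\Lambda\asymp\|W\|/\|Q\|^2$. Since $\|W\|\le C\|Q\|\le C$, it suffices to bound $\|W\|$ from below.

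If there were no such bound, a sequence of normalized pairs would converge to a nonzero pair with $W=0$, that is, to a linearly dependent pair. The corresponding maps would converge almost everywhere to a single point of $S^2$. This contradicts $\int f\,dA=0$. ∎

The last observation also underlies [L1, Proposition 5.5]. The next lemma combines Zalcman's rescaling [Z] with a degree argument like that of [L1, Proposition 5.7].

**Lemma 3.** *Let $L(f)=\max_{S^2}\|Df\|$. There is a constant $C_d$ such that $L(f)\le C_d\,e^{r(f)}$ for all $f\in\operatorname{Rat}_d$.*

*Proof.* Let $g$ be a nonconstant rational map. By (1), the solutions of $\mathcal Eg(x)=o$ are the zeros of the Poisson integral
$$H_g(x)=\frac1{4\pi}\int_{S^2}g(\zeta)\,p(x,\zeta)^2\,dA\in\mathbb R^3.$$
This function extends continuously to the closed ball, with boundary values $g$. As $\deg g\ne0$, its zero set is nonempty and compact, so $r(g)$ is well defined.

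Suppose that $\log L_n-r(f_n)\to\infty$ for some sequence $f_n$, where $L_n=L(f_n)$. Rotate the source so that the maximum $L_n$ is attained at $0\in\mathbb C$, and put $g_n(z)=f_n(z/L_n)$. Then
$$\|Dg_n(0)\|=1,\qquad\|Dg_n(z)\|\le1+|z|^2.$$
By Arzelà–Ascoli, a subsequence converges locally uniformly on $\mathbb C$ to a nonconstant meromorphic function $g$. We may assume that the normalized coefficients converge too, so $g$ is rational.

Fix $\rho<1$ with $|H_g(\rho\zeta)-g(\zeta)|<1/2$ on $S^2$. By dominated convergence, $|H_{g_n}(\rho\zeta)-g(\zeta)|<1$ on $S^2$ for large $n$. Thus $\zeta\mapsto H_{g_n}(\rho\zeta)$ is homotopic to $g$ in $\mathbb R^3\setminus\{0\}$, and $H_{g_n}$ has a zero in the ball $|x|<\rho$.

The dilation $z\mapsto z/L_n$ moves $o$ a distance $\log L_n$. By naturality, $r(f_n)\ge\log L_n-O(1)$, a contradiction. ∎

## 4. Proof of Theorem B

By Arzelà–Ascoli, $L$ is a proper function on $\operatorname{Rat}_d$. So $r_n\to\infty$ by Lemma 3. By Theorem A, the maps $\mathcal Ef_n$ are $d$-Lipschitz, and hence $\operatorname{dist}(o,\mathcal Ef_n(o))\le d\,r_n$. Therefore $F$ is well defined and $d$-Lipschitz.

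### Rays and branches

Let $Z$ be the set of sequences $z=(z_n)$ in $S^2$, identified when they agree $\omega$-almost everywhere. Put $f(z)=(f_n(z_n))$. Counted with multiplicity, each $w\in Z$ has $d$ preimages in $Z$, and there are $2d-2$ critical points in $Z$.

For $x=[x_n]\in T$ and $z\in Z$, the hyperbolic rays from $x_n$ to $z_n$ define a ray $[x,z)$ in $T$. The distance between two hyperbolic rays with the same endpoint does not increase. So $[x,z)$ and $[x',z)$ stay a bounded distance apart, and therefore merge.

The function
$$b_z(x)=\lim_\omega\beta_{z_n}(x_n)/r_n$$
decreases at unit speed along every ray $[x,z)$. On any segment, it is therefore a constant plus the distance to the point where the rays to $z$ leave that segment. In particular, $b_z$ is convex and $1$-Lipschitz. Dividing Lemma 2 by $r_n$ gives the basic identity
$$b_w\circ F=\sum_{f(z)=w}b_z-\frac12\sum_{c\ \mathrm{critical}}b_c+\mathrm{const}\qquad(w\in Z). \tag{5}$$

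Every segment $[x,y]$ extends to a ray $[x,z)$, because the same is true in $\mathbb H^3$. Hence
$$|xy|=\max_{z\in Z}\big(b_z(x)-b_z(y)\big). \tag{6}$$

A *branch* with *root* $x$ is a component $B$ of $T\setminus\{x\}$. There are infinitely many branches at each point, since rays from $x_n$ that make a fixed positive angle define different branches. We write $z\in B$ if $[x,z)$ enters $B$. Let $k(B)$ be the number of critical points in $B$, and let $n_w(B)$ be the number of preimages of $w$ in $B$. Both are counts of elements of $Z$, with multiplicity.

### Step 1. $F$ is piecewise linear

Call a segment or ray *plain* if $b_c$ is affine on it for every critical point $c$. Every segment or ray is a finite union of plain ones.

*We claim that $F$ maps a plain segment $I=[x,x']$ onto $[Fx,Fx']$ at constant positive speed.*

By (5), every $b_w\circ F$ is convex on $I$. By (6), so is the distance from $F(\cdot)$ to any fixed point. Parametrize $I$ affinely by $x_t$, $0\le t\le1$, and let $\Delta$ be the distance from $Fx$ to $Fx'$. By convexity, $Fx_t$ is within $t\Delta$ of $Fx$ and within $(1-t)\Delta$ of $Fx'$. So it traverses $[Fx,Fx']$ at constant speed.

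To see that the speed is positive, choose $z$ in a branch at the midpoint of $I$ that misses $I$. Then $b_z$ has a corner on $I$. By (5), so does $b_{f(z)}\circ F$, and so $F$ is not constant on $I$. This proves the claim.

Consequently, $F$ maps short initial segments of a branch $B$ at $x$ into a definite branch $F_*B$ at $Fx$, at a definite speed $e(B)>0$. Compare the slopes of the two sides of (5) on entering $B$. The left side has slope $-e(B)$ if $w\in F_*B$, and $e(B)$ otherwise. The right side has slope
$$\big(d-2n_w(B)\big)-\tfrac12\big(2d-2-2k(B)\big)=1+k(B)-2n_w(B).$$
Define $s(B)$ by $2s(B)+e(B)=1+k(B)$. We obtain
$$n_w(B)=\begin{cases}s(B)+e(B)&\text{if }w\in F_*B,\\ s(B)&\text{otherwise.}\end{cases} \tag{7}$$
In particular, $s(B)$ is a nonnegative integer. The numbers $e(B)$ and $s(B)$ are the counterparts of the directional and surplus multiplicities of non-Archimedean dynamics [F, §3].

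### Step 2. If $k(B)=0$, then $F$ maps $B$ isometrically onto $F_*B$

Here $2s(B)+e(B)=1$, so $s(B)=0$ and $e(B)=1$. The same holds for every branch contained in $B$. Thus $F$ has unit speed along every segment from the root $q$ into $B$, and is $1$-Lipschitz on $\overline B$.

By (7), $f$ is a bijection from the elements of $Z$ in $B$ to those in $F_*B$. Let $z\in B$ and $w=f(z)$. The other $d-1$ preimages of $w$, and all $2d-2$ critical points, lie outside $B$. On $\overline B$, each of their Busemann functions is a constant plus the distance to $q$. These terms cancel in (5), leaving
$$b_{f(z)}\circ F=b_z+\mathrm{const}\quad\text{on }\overline B.$$

Every segment in $\overline B$ extends, in at least one direction, to a ray towards some $z\in B$. So this identity shows that $F$ does not decrease distances on $\overline B$. It also shows that $F$ maps $[q,z)$ onto $[Fq,f(z))$. As $z$ varies, these rays cover $\overline B$ and $\overline{F_*B}$ respectively.

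### Step 3. If $x^0\notin B$ and the root $x$ of $B$ satisfies $|x^0x|>2$, then $s(B)=0$

For $z\in B$ we have $b_z(x)=-|x^0x|<-2$. In the ball model, $|z_n-x_n|^2\le\exp\beta_{z_n}(x_n)$. Hence
$$\lim_\omega e^{r_n}|z_n-x_n|=0.$$
By Lemma 3, the point $\lim_\omega f_n(z_n)\in S^2$ is therefore the same for all $z\in B$. So some $w\in Z$ has no preimage in $B$, and (7) gives $s(B)=0$.

### Step 4. The covering properties

Let $S$ be the union of the rays $[x^0,c)$ over the critical points $c$. By Step 1, $S$ and $F(S)$ are finite unions of segments and rays. Such sets are closed and meet only finitely many branches at any point, so they are nowhere dense. This proves (i). Each component of $T\setminus S$ is a branch with $k=0$, so Step 2 proves (iii).

We prove (ii) and (iv) together. Let $x\in S$, let $U$ be *any* connected open neighbourhood of $Fx$, and let $V$ be the component of $F^{-1}(U)$ containing $x$. Put $K=F(S\cap\overline V)$. This set is connected, and it is closed by Step 1. Since $F(\partial V)$ misses $U$, we have $K\cap U=F(S\cap V)$.

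*The sheets.* Let $\mathcal B$ be the set of components of $T\setminus S$ that meet $V$. These are exactly the components whose roots lie in $V$. By Step 2 and the connectedness of $U$, the map $F$ sends $V\cap B$ isometrically onto $U\cap F_*B$ for each $B\in\mathcal B$.

The root of $F_*B$ lies in $K$. So a component $D$ of $U\setminus K$ is either contained in $F_*B$ or disjoint from it. Hence $V\cap F^{-1}(D)$ is a disjoint union of open sets, each mapped isometrically onto $D$, one for each $B\in\mathcal B$ with $D\subset F_*B$.

*The number of sheets.* Let $y\in U\setminus K$. As $K$ is connected, we can choose $w\in Z$ so that $[y,w)$ misses $K$. For $B\in\mathcal B$ we then have $y\in F_*B$ if and only if $w\in F_*B$. By (7), the number of sheets over $y$ is
$$N(y)=\sum_{B\in\mathcal B}n_w(B).$$

Let $z$ be one of the $d$ preimages of $w$. The ray $[x,z)$ cannot stay in $S\cap V$. Indeed, by Step 3, every forward branch $B'$ far along this ray has $s(B')=0<n_w(B')$, so $w\in F_*B'$ by (7). Thus $F$ maps a plain tail of $[x,z)$ onto a ray towards $w$. That ray meets $[y,w)$, so it is not contained in $K$.

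Therefore $[x,z)$ does exactly one of two things: it enters a member of $\mathcal B$, or it passes through a unique point $q\in S\cap\partial V$. There are finitely many such points $q$, because $S$ is a finite tree and $V$ is connected.

For each such $q$, let $B_q$ be the branch at $q$ containing $V$. Exactly $d-n_w(B_q)$ of the $d$ rays pass through $q$. The connected set $U\cup[y,w)$ contains $F(V)$ and misses $Fq$, since $Fq\in K\setminus U$. So it lies in $F_*B_q$, and $w\in F_*B_q$. Now (7) gives
$$N(y)=d-\sum_{q\in S\cap\partial V}\big(d-s(B_q)-e(B_q)\big).$$

This number does not depend on $y$. It is positive, because $F(V)$ contains the nonempty open sets $U\cap F_*B$, while $K$ is nowhere dense. This proves (iv). Taking $U=V=T$ gives $K=F(S)$ and $N(y)=d$, which is (ii). ∎
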